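# Sharp Overload Threshold for the Optimum Multiuser Efficiency of Randomly Spread Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

The optimum asymptotic multiuser efficiency of a randomly spread system with $N$ chips and $K\ge N$ users is determined as $N\to\infty$, with no restriction on the growth of $K$. The chips may have any symmetric distribution with a finite fourth moment, and the users transmit pulse-amplitude-modulated symbols. For binary symbols, the efficiency tends to one if $K/(N\log_3K)$ stays below a constant smaller than $1/2$, and to zero if it stays above a constant larger than $1/2$. This closes the gap left by Sedaghat, Müller and Marvasti for binary spreading and supplies the converse to their result for Gaussian spreading. The transition takes place over order $N$ users, and the limiting efficiency is found throughout it. It depends on the chip distribution only through its lattice span. Unequal received powers are allowed for non-lattice chips.

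## I. INTRODUCTION

A Code-Division-Multiple-Access (CDMA) system is overloaded when it has more users than chips. Linear receivers are then interference-limited, but an optimum receiver can still separate the users because their symbols are discrete. Its performance at low noise is measured by the asymptotic multiuser efficiency [1], which is the fraction of a user's power that an isolated user would need to attain the same error exponent.

Tse and Verdú [2] showed that with random signatures this efficiency tends to one for every fixed load $K/N$. This raises the question of how fast the load can grow before the efficiency drops. Sedaghat, Müller and Marvasti [3] studied it for binary symbols and equal powers, in terms of $\zeta=K/(N\log_3K)$. For Gaussian chips they proved that the efficiency tends to one when $\zeta<1/2$. For binary antipodal chips they obtained the lower bound $\min\{1,4(1-2\zeta)\}$, which gives unit efficiency only up to $\zeta=3/8$. To our knowledge, it has remained open whether binary spreading loses efficiency between $3/8$ and $1/2$, and the efficiency in the transition has not been found for any chip distribution.

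The main contribution of this article is a formula for the limiting efficiency at all loads. It shows that the threshold is $\zeta=1/2$ for every chip distribution in our model. It also locates the point at which efficiency is first lost to within $o(N)$ users, out of a total of order $N\log N$.

The problem is related to coin weighing. Erdős and Rényi [4] showed that a random binary matrix separates all binary vectors when $\zeta<1/2$, and Lindström [5] constructed matrices that separate more. These results concern whether the minimum distance is nonzero. In contrast, the efficiency depends on its size.

Our techniques are close to those used for random number partitioning [6], [7] and for balancing random vectors [8], [9], where short signed sums are counted by the first and second moment methods. The contraction of bounded integer vectors by Gaussian matrices is studied up to constant factors in [10]. We weight the solutions in the second moment, an idea used in [11]. Our Fourier estimates are versions of the classical local limit theorems of Gnedenko and Stone and of Esseen's concentration bound (see [12]), and we prove the forms that we need. Choosing band-limited weights allows discrete and continuous chips to be treated together without a smoothness assumption.

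Section II describes the model and Section III gives the general result. Sections IV and V apply it to Gaussian and binary spreading, and Section VI summarizes. The longer proofs are in the Appendix.

The Euclidean norm is denoted by $\|\cdot\|$. Positive constants $c$ and $C$ may change from line to line and may depend on fixed parameters, but not on $N$ or $K$. An event holds with high probability (w.h.p.) if its probability tends to one as $N\to\infty$.

## II. SYSTEM MODEL

### A. Randomly Spread Channel

Consider $K=K(N)\ge N$ synchronous users and the received vector

$$\mathbf y=\mathbf S\mathbf A\mathbf b+\sigma\mathbf n,$$

where $\mathbf n$ is standard Gaussian noise. The $N\times K$ matrix $\mathbf S$ has entries $\xi_{ij}/\sqrt N$. The chips $\xi_{ij}$ are independent copies of a symmetric real random variable $\xi$ with $E\xi^2=1$ and $E\xi^4<\infty$. The diagonal matrix $\mathbf A$ holds deterministic amplitudes $A_j\in[a,1/a]$, where $0<a\le1$ is fixed. The receiver knows $\mathbf S$ and $\mathbf A$.

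Each symbol $b_j$ takes one of $Q\ge2$ values spaced two apart. Half the difference of two symbols lies in

$$\mathcal D=\{-(Q-1),\dots,Q-1\},\qquad D=|\mathcal D|=2Q-1.$$

The optimum asymptotic multiuser efficiency of user $k$, relative to a unit-energy signature, is [1]

$$\eta_k=\frac1{A_k^2}\min\left\{\|\mathbf{SAx}\|^2:\ \mathbf x\in\mathcal D^K,\ x_k\ne0\right\}.\tag{1}$$

We write $V(\mathbf x)=\sum_jA_j^2x_j^2$ for the mean of $\|\mathbf{SAx}\|^2$. Its average over $\mathcal D^K$ is

$$\bar V=\frac{Q(Q-1)}3\sum_{j=1}^KA_j^2.$$

The normalized load is defined as

$$\tau_N=\frac KN\ln D-\frac12\ln(2\pi\bar V).\tag{2}$$

Since $\bar V$ is of order $K$, a bounded $\tau_N$ implies that $K$ is of order $N\ln N$.

### B. Lattice and Non-lattice Chips

The chips are *lattice* if $\xi$ takes values in a translate of $h\mathbb Z$ for some $h>0$. The largest such $h$ is the span, and binary antipodal chips have $h=2$. **For lattice chips we assume equal amplitudes, $A_j=1$.** We then let $G=h\mathbb Z$, and let $\mu$ give mass $h$ to each point of $G$ or of a translate of $G$. For non-lattice chips we set $h=0$ and $G=\mathbb R$, and $\mu$ is Lebesgue measure.

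For $r>0$ define

$$\Theta(\lambda)=\int_Ge^{-\lambda y^2}d\mu(y),\qquad \mathcal H(r)=\min_{\lambda>0}\{\lambda r+\ln\Theta(\lambda)\}.\tag{3}$$

The minimum is attained when the density $e^{-\lambda y^2}/\Theta(\lambda)$ has second moment $r$, and $\mathcal H(r)$ is the entropy of that density with respect to $\mu$. The function $\mathcal H$ increases continuously and strictly from $\ln h$ to $\infty$, where $\ln0=-\infty$.

Let $r(\tau)$ be the solution of

$$\mathcal H(r)=-\tau\tag{4}$$

if $-\tau>\ln h$, and let $r(\tau)=0$ otherwise. This function is continuous and non-increasing, with limits $\infty$ at $-\infty$ and $0$ at $+\infty$.

## III. OVERLOADED SYSTEM

### A. Bounds on the Minimum Distance

The minimum in (1) is bounded from below and from above by the following lemmas, which are proved in Appendices B and C.

*Lemma 1:* Suppose that $\tau_N\to\tau\in\mathbb R$, and fix $0<r<r(\tau)$ and $\epsilon>0$. Then w.h.p. every $\mathbf x\in\mathcal D^K$ satisfies

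$$\|\mathbf{SAx}\|^2\ge\min\{(1-\epsilon)V(\mathbf x),\,r\}.$$

*Lemma 2:* Suppose that $\tau_N\to\tau\in\mathbb R$, and fix $r>r(\tau)$. For any user $k=k(N)$, w.h.p. some $\mathbf x\in\mathcal D^K$ with $x_k\ne0$ satisfies $\|\mathbf{SAx}\|^2\le r$. If $h>0$ and $\tau>-\ln h$, then w.h.p. some such $\mathbf x$ satisfies $\mathbf{SAx}=\mathbf 0$.

### B. Limiting Efficiency of the Overloaded System

*Theorem 1:* For any $K(N)\ge N$ and any deterministic choice of user $k(N)$,

$$\eta_k-\min\left\{1,\frac{r(\tau_N)}{A_k^2}\right\}\to0\quad\text{in probability}.\tag{5}$$

For each $\epsilon>0$, w.h.p. this difference is at least $-\epsilon$ for all users simultaneously. If $h>0$ and $\liminf\tau_N>-\ln h$, then $\eta_k=0$ w.h.p.

*Proof:* By passing to subsequences, we may assume that $\tau_N\to\tau\in[-\infty,\infty]$. Taking $\mathbf x$ to be the $k$-th unit vector in (1) shows that $\eta_k\le1+\epsilon$ w.h.p.

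Suppose that $\tau$ is finite. Lemma 2 gives the remaining upper bound and the last assertion. Since $V(\mathbf x)\ge A_k^2$ whenever $x_k\neq0$, Lemma 1 gives the lower bound for all users. That bound is trivial if $r(\tau)=0$.

For infinite $\tau$, list user $k$ first and extend the list by independent users of unit amplitude. Let $\tau_N(K')$ be (2) evaluated for the first $K'\ge N$ users. It changes by $O(1/N)$ when a user is added. It tends to $+\infty$ as $K'\to\infty$, and $\tau_N(N)\to-\infty$ as $N\to\infty$. Adding users can only decrease (1).

Fix $M>0$. If $\tau=+\infty$, choose $K'\le K$ with $\tau_N(K')\to M$ and apply Lemma 2 to the smaller system. If $\tau=-\infty$, choose $K'\ge K$ with $\tau_N(K')\to-M$ and apply Lemma 1 to the larger system. Taking $M$ large completes the proof. ∎

The two terms in (5) correspond to two kinds of error. The first is an error in one symbol. The second changes the symbols of a constant fraction of all users.

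*Corollary 1:* Let $\zeta_N=K/(N\log_DK)$. If $\limsup\zeta_N<1/2$, then $\min_k\eta_k\to1$ in probability. If $\liminf\zeta_N>1/2$, then $\eta_k\to0$ in probability for each user, and $\eta_k=0$ w.h.p. for lattice chips.

*Proof:* Apply Theorem 1, noting that $\tau_N=(\zeta_N-\frac12)\ln K+O(1)$. ∎

## IV. APPLICATION TO GAUSSIAN SPREADING

For all non-lattice chips, (3) gives $\mathcal H(r)=\frac12\ln(2\pi er)$, so that $r(\tau_N)$ equals

$$r_N=\frac{\bar V}{e}\,D^{-2K/N}.\tag{6}$$

For Gaussian chips this formula remains accurate in ratio even when the efficiency tends to zero.

*Theorem 2:* For Gaussian chips, any $K(N)\ge N$ and any user $k(N)$,

$$\frac{\eta_k}{\min\{1,r_N/A_k^2\}}\to1\quad\text{in probability}.$$

*Proof:* See Appendix D.

With binary symbols and unit amplitudes, the efficiency is therefore asymptotic to

$$\min\left\{1,\ \frac{2K}{3e}\,9^{-K/N}\right\}.\tag{7}$$

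Beyond the threshold, each further $N$ users cost asymptotically a factor of nine, or about 9.5 dB.

## V. APPLICATION TO BINARY SPREADING

### A. Limiting Efficiency

Let both the symbols and the chips be binary, so that $D=3$ and $h=2$. Writing $q=e^{-4\lambda}$ and summing over $n\in\mathbb Z$, equation (4) takes the parametric form

$$r=\frac{4\sum_nn^2q^{n^2}}{\sum_nq^{n^2}},\qquad -\tau=\ln\Big(2\sum_nq^{n^2}\Big)-\frac r4\ln q.\tag{8}$$

By (2), the limit $\tau$ corresponds to

$$K=\frac N2\left(\log_3N+\log_3\log_3N\right)+\frac{\tau+\frac12\ln(2\pi/3)}{\ln3}\,N+o(N).\tag{9}$$

The value $r=1$ occurs at $q\approx0.163$, where $\tau\approx-1.430$. The limiting efficiency equals one up to this point. It then follows (8) and reaches zero at $\tau=-\ln2$. The whole transition takes about $0.67N$ users.

### B. Comparison to Other Signatures

With Gaussian chips, efficiency is first lost at $\tau=-\frac12\ln(2\pi e)\approx-1.419$. Binary spreading thus supports only about $0.01N$ fewer users at unit efficiency. The two differ more after the threshold, since binary signatures soon become exactly ambiguous while Gaussian signatures almost surely never do.

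The designed matrices of [5] remain unambiguous up to $K\sim\frac12N\log_2N$. Corollary 1 shows that random binary signatures fall short of this by exactly the factor $\log_23$.

## VI. SUMMARY AND CONCLUSIONS

The limiting optimum efficiency of randomly spread systems has been found at all loads $K\ge N$. Every user retains the single-user error exponent up to $K\sim\frac12N\log_{2Q-1}N$, whatever the chip distribution. The efficiency then falls over order $N$ users, along a curve set by the maximum-entropy equation (4).

The results concern optimum detection and do not address its complexity. They also do not cover lattice chips with unequal amplitudes, for which the transition may depend on arithmetic relations among the amplitudes.

## APPENDIX

### A. Distribution of One Received Chip

Let $Y_i(\mathbf x)=\sum_jA_jx_j\xi_{ij}$, so that $\|\mathbf{SAx}\|^2=N^{-1}\sum_iY_i(\mathbf x)^2$. The rows are independent, and $Y(\mathbf x)$ denotes the value in one row. Let $w(\mathbf x)$ be the number of nonzero entries of $\mathbf x$.

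For fixed $0<\delta<1$, call $\mathbf x$ *typical* if $|V(\mathbf x)/\bar V-1|\le\delta$ and at least $K/(2D)$ of its entries equal 1. By Hoeffding's inequality, at most $CD^Ke^{-cK}$ vectors are atypical.

Let $\chi(t)=Ee^{it\xi}$, which is real. We use three properties of $\chi$.

First, $|\chi(u)-e^{-u^2/2}|\le Cu^4$, by symmetry and the moment assumptions. Replacing one factor at a time gives

$$\Big|\prod_j\chi(u_j)-\prod_je^{-u_j^2/2}\Big|\le C\sum_ju_j^4\prod_{l\ne j}\max\{|\chi(u_l)|,e^{-u_l^2/2}\}.\tag{10}$$

Second, let $B=[-\pi/h,\pi/h]$ if $h>0$, and let $B=[-L,L]$ for any fixed $L$ if $h=0$. Since $|\chi(t)|<1$ for $0<|t|<2\pi/h$, compactness and the expansion at zero give

$$|\chi(A_jt)|\le e^{-ct^2},\qquad t\in B.\tag{11}$$

Third, if $a\le|b_j|\le Q/a$, then for every interval $I$ of length one,

$$\int_I\prod_{j=1}^n|\chi(b_jt)|\,dt\le\frac C{\sqrt n}.\tag{12}$$

By Hölder's inequality and rescaling, it suffices to bound the integral of $\chi^{2m}$, with $m=\lfloor n/2\rfloor\ge1$, over intervals of some fixed length. Choose $t_1$ such that $|\chi(t)|\le e^{-t^2/4}$ for $|t|\le t_1$. The triangle function $\Lambda(t)=(1-|t|/t_1)_+$ has a non-negative Fourier transform $\hat\Lambda$. If $T$ is a sum of $2m$ chips, then for any $t_0$,

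$$\int\chi^{2m}(t)\Lambda(t-t_0)\,dt=E[e^{it_0T}\hat\Lambda(T)]\le E\hat\Lambda(T)=\int\chi^{2m}\Lambda\,dt\le\frac C{\sqrt m}.$$

This proves (12).

By symmetry, lattice chips lie in $G$ or in $G+h/2$. Hence $Y(\mathbf x)$ lies in a coset $G_{\mathbf x}\in\{G,G+h/2\}$, and $G_{\mathbf x}=G$ when $\sum_jx_j$ is even. For non-lattice chips, set $G_{\mathbf x}=\mathbb R$.

*Lemma 3:* Let $g$ be a Schwartz function. Then $|Eg(Y(\mathbf x))|\le C/\sqrt{w(\mathbf x)}$ for all $\mathbf x\ne\mathbf 0$. Uniformly over typical $\mathbf x$,

$$\sqrt{2\pi V(\mathbf x)}\;Eg(Y(\mathbf x))=\int_{G_{\mathbf x}}g\,d\mu+o(1).\tag{13}$$

*Proof:* Let $\Psi(t)=\prod_j\chi(A_jx_jt)$. Fourier inversion gives $Eg(Y)=(2\pi)^{-1}\int\hat g\,\Psi\,dt$. The first claim follows from (12) and the decay of $\hat g$.

For typical $\mathbf x$, apply (11) to the entries equal to 1. Then (10) gives

$$|\Psi(t)-e^{-V(\mathbf x)t^2/2}|\le CKt^4e^{-cKt^2},\qquad t\in B.\tag{14}$$

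If $h=0$, the part of the inversion integral over $[-L,L]$ is therefore $(\hat g(0)+o(1))/\sqrt{2\pi V(\mathbf x)}$. By (12), the rest is at most $\epsilon_L/\sqrt K$, where $\epsilon_L\to0$ as $L\to\infty$. This proves (13).

If $h>0$, use instead $\hat g(t)=\int_{G_{\mathbf x}}g(y)e^{-ity}d\mu$. The inversion integral then runs over $B$ only, and (14) again gives (13). ∎

### B. Proof of Lemma 1 on the Absence of Short Error Vectors

Here $K$ is of order $N\ln N$, and $D^K\le(CK)^{N/2}$. Since $\mathcal H(r)<-\tau$, we can choose $\delta$ such that

$$\mathcal H(r)+\tau-\tfrac12\ln(1-\delta)<0.\tag{15}$$

Let $\lambda$ attain the minimum in (3). Markov's inequality gives

$$\Pr\{\|\mathbf{SAx}\|^2\le r\}\le\left(e^{\lambda r}Ee^{-\lambda Y(\mathbf x)^2}\right)^N.\tag{16}$$

We take a union bound over three classes of nonzero vectors.

*1) Typical vectors:* By Poisson summation, the integral of $e^{-\lambda y^2}$ over $G_{\mathbf x}$ is at most $\Theta(\lambda)$. By (13) and (2), the sum of (16) over this class is at most

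$$\exp\left\{N\left[\mathcal H(r)+\tau-\tfrac12\ln(1-\delta)+o(1)\right]\right\},$$

which tends to zero by (15).

*2) Atypical vectors with $w(\mathbf x)>N/\ln^2N$:* By the first part of Lemma 3, the sum of (16) is at most

$$CD^Ke^{-cK}\left(\frac{C\ln N}{\sqrt N}\right)^N\le e^{-cK+O(N\ln\ln N)}\to0.$$

*3) Vectors with $w(\mathbf x)\le N/\ln^2N$:* There are at most $(KD+1)^{N/\ln^2N}=e^{o(N)}$ of these. The variable $X=Y(\mathbf x)^2/V(\mathbf x)$ has mean one and $EX^2\le\kappa$, where $\kappa=3+E\xi^4$. Hence $Ee^{-sX}\le e^{-s+\kappa s^2/2}$ for $s\ge0$. Taking $s=\epsilon/\kappa$ yields

$$\Pr\{\|\mathbf{SAx}\|^2\le(1-\epsilon)V(\mathbf x)\}\le e^{-N\epsilon^2/(2\kappa)}.$$

The sum over this class also tends to zero. ∎

### C. Proof of Lemma 2 on the Existence of Short Error Vectors

*1) Choice of weight:* We need an even probability density $\phi$ on $(G,\mu)$ which is the restriction of a Schwartz function and satisfies

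$$\int y^2\phi\,d\mu<r,\qquad H:=-\int\phi\ln\phi\,d\mu>-\tau.\tag{17}$$

If $h=0$, we also require its Fourier transform to have compact support.

Choose $r'\in(r(\tau),r)$. The density $e^{-\lambda y^2}/\Theta(\lambda)$ with second moment $r'$ satisfies (17), which suffices if $h>0$. If $h=0$, multiply the Fourier transform of its square root by a smooth even cutoff, invert, square and normalize. As the cutoff is dilated, the result converges to the Gaussian density in the Schwartz topology. Its second moment and entropy converge by dominated convergence, so (17) holds for a wide enough cutoff.

For the last assertion of the lemma, we take instead $\phi=h^{-1}1_{\{0\}}$ on $G$, for which $H=\ln h>-\tau$.

In every case $\phi(y)=(2\pi)^{-1}\int_B\hat\phi(t)e^{ity}dt$ for $y\in G$, with $B$ as in Appendix A, $|\hat\phi|\le1$ and $\hat\phi(t)=1+O(t^2)$.

*2) First moment:* Fix $\delta$ with $3\delta<H+\tau$. Let $\mathcal X$ be the set of typical vectors with $x_k\ne0$ and $\sum_jx_j$ even. For large $N$, $|\mathcal X|\ge D^K/4$. For $\mathbf x\in\mathcal X$, (14) gives

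$$m(\mathbf x):=E\phi(Y(\mathbf x))=\frac{1+O(1/K)}{\sqrt{2\pi V(\mathbf x)}}.\tag{18}$$

Let $\mathcal E_{\mathbf x}$ be the event that both

$$\sum_iY_i(\mathbf x)^2\le rN\quad\text{and}\quad\prod_i\phi(Y_i(\mathbf x))\le e^{-N(H-\delta)}.$$

Define

$$W_{\mathbf x}=1_{\mathcal E_{\mathbf x}}\prod_{i=1}^N\frac{\phi(Y_i(\mathbf x))}{m(\mathbf x)},\qquad Z=\frac1{|\mathcal X|}\sum_{\mathbf x\in\mathcal X}W_{\mathbf x}.$$

If $Z>0$, the required vector exists. With $\phi=h^{-1}1_{\{0\}}$, it satisfies $\mathbf{SAx}=\mathbf 0$. Since $\Pr\{Z>0\}\ge(EZ)^2/EZ^2$, it suffices to show that $EZ\to1$ and $EZ^2\le1+o(1)$.

The mean $EW_{\mathbf x}$ is the probability of $\mathcal E_{\mathbf x}$ when the $Y_i$ are drawn independently from the tilted law $\phi(y)\Pr\{Y\in dy\}/m(\mathbf x)$. Apply (13) to $\phi(y)e^{iuy}$, $y^2\phi(y)$ and $y^4\phi(y)$. Along any sequence of vectors in $\mathcal X$, the tilted law then converges weakly to $\phi\,d\mu$, and its second and fourth moments converge.

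For a large fixed $M$, the bounded continuous function $\max\{\ln\phi,-M\}$ has mean less than $-H+\delta$ under $\phi\,d\mu$. Chebyshev's inequality, applied to this function and to $y^2$, shows that $EW_{\mathbf x}\to1$ uniformly on $\mathcal X$. Hence $EZ\to1$.

The truncation, together with (18) and (2), also gives

$$W_{\mathbf x}\le CD^Ke^{-N(H+\tau_N-2\delta)}\le CD^Ke^{-\delta N}.\tag{19}$$

*3) Second moment for spread pairs:* For $\mathbf x,\mathbf x'\in\mathcal X$, dropping the indicators gives

$$E[W_{\mathbf x}W_{\mathbf x'}]\le\left(\frac{J}{m(\mathbf x)m(\mathbf x')}\right)^N,$$

where

$$J=E[\phi(Y(\mathbf x))\phi(Y(\mathbf x'))]=\frac1{4\pi^2}\iint_{B^2}\hat\phi(s)\hat\phi(t)\prod_j\chi\big(A_j(x_js+x'_jt)\big)\,ds\,dt.\tag{20}$$

Call the pair *spread* if $(x_j,x'_j)$ takes each of the values $(1,0)$ and $(0,1)$ at least $K/(2D^2)$ times. Put $V=V(\mathbf x)$, $V'=V(\mathbf x')$ and $U=\sum_jA_j^2x_jx'_j$. For a spread pair,

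$$Vs^2+2Ust+V't^2\ge cK(s^2+t^2).\tag{21}$$

By (10) and (11), the product in (20) differs from $e^{-(Vs^2+2Ust+V't^2)/2}$ by at most $CK(s^2+t^2)^2e^{-cK(s^2+t^2)}$. Integrating yields

$$J=\frac{1+O(1/K)}{2\pi\sqrt{VV'-U^2}}.$$

By (21), $U^2/(VV')$ is bounded away from one. Using (18), we obtain

$$E[W_{\mathbf x}W_{\mathbf x'}]\le\exp\left(\frac{CN}K+\frac{CNU^2}{K^2}\right).\tag{22}$$

If $\mathbf x,\mathbf x'$ are independent and uniform on $\mathcal D^K$, Hoeffding's inequality gives $\Pr\{|U|>u\}\le2e^{-cu^2/K}$. The right side of (22) therefore exceeds one by $O(N/K)$ on average. This excess is non-negative and $|\mathcal X|\ge D^K/4$, so the same holds for the average over $\mathcal X^2$. Spread pairs thus contribute at most $1+o(1)$ to $EZ^2$.

*4) Second moment for the remaining pairs:* By Hoeffding's inequality, these form a fraction at most $Ce^{-cK}$ of $\mathcal X^2$. Let $\beta$ be a most frequent value of $x'_j$ among the indices with $x_j=1$, and let

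$$d=|\{j:x'_j\ne\beta x_j\}|.$$

The pair $(x_j,x'_j)$ equals $(1,\beta)$ at least $K/(2D^2)$ times. If $d\ge1$, it also takes some value $(p,p')$ with $p'\ne\beta p$ at least $d/D^2$ times.

Keep only these two groups of factors in (20), and change variables to $s+\beta t$ and $ps+p't$. The Jacobian $|p'-\beta p|$ is at least one, and the new variables range over a bounded set. Then (12) gives $J\le C/\sqrt{Kd}$, so that

$$E[W_{\mathbf x}W_{\mathbf x'}]\le(C_1K/d)^{N/2}.\tag{23}$$

For given $\mathbf x$ and $d$, there are at most $D\binom KdD^d$ choices of $\mathbf x'$. Since $\tau_N$ is bounded below, there is a constant $C_2\ge2$ with $(C_1K)^{N/2}\le C_2^{N/2}D^K$. Put $d_0=C_2^2$. Since $K=O(N\ln N)$, we can fix $\gamma\in(0,1)$ so small that

$$\gamma K\ln(eD/\gamma)\le\tfrac1{16}N\ln N.\tag{24}$$

Pairs with $d\ge\gamma K$ contribute at most $Ce^{-cK}(C_1/\gamma)^{N/2}$ to $EZ^2$. This tends to zero because $K/N\to\infty$.

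Pairs with $d_0<d<\gamma K$ contribute at most

$$C\sum_d\binom KdD^d\left(\frac{C_2}d\right)^{N/2}\le C\sum_de^{d\ln(eDK/d)}\,d^{-N/4}.$$

In this range $d\ln(eDK/d)\le\frac N8\ln d$. For $d\le\sqrt N$ this holds because the left side is $o(N)$, and for larger $d$ it follows from (24). The contribution is therefore at most $CK2^{-N/8}\to0$.

For $d\le d_0$, use (19) for one factor and $EW_{\mathbf x'}\le1$ for the other. These pairs contribute at most $CK^{d_0}e^{-\delta N}\to0$.

Hence $EZ^2\le1+o(1)$. ∎

### D. Proof of Theorem 2 on Gaussian Spreading

By Theorem 1 and passage to subsequences, we need only treat $\tau_N\to\infty$. Then $r_N\to0$ and $K\ge cN\ln N$.

*1) Lower bound:* Fix $\theta<1$ and $\delta<1-\theta$. The variable $N\|\mathbf{SAx}\|^2/V(\mathbf x)$ is chi-squared with $N$ degrees of freedom. The Chernoff bound and (6) give

$$\Pr\{\|\mathbf{SAx}\|^2\le\theta r_N\}\le\left(\frac{e\theta r_N}{V(\mathbf x)}\right)^{N/2}=D^{-K}\left(\frac{\theta\bar V}{V(\mathbf x)}\right)^{N/2}.$$

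The sum over typical vectors is at most $(\theta/(1-\delta))^{N/2}\to0$.

If $K>N^2$, the sum over nonzero atypical vectors is at most $Ce^{-cK}(CK)^{N/2}\to0$.

If $K\le N^2$, the atypical vectors with $w(\mathbf x)>N/\ln^2N$ contribute at most $Ce^{-cK}(CKN^{-1}\ln^2N)^{N/2}\to0$. The remaining $e^{o(N)}$ nonzero vectors contribute at most $(er_N/a^2)^{N/2}\le e^{-N}$ each.

Thus $A_k^2\eta_k\ge\theta r_N$ w.h.p.

*2) Upper bound:* Fix $1<\theta'<\theta$. We repeat Appendix C with $r=\theta r_N$ and with $\phi$ the Gaussian density of variance $v=\theta'r_N$. Now $H+\tau_N=\frac12\ln\theta'$ is a positive constant, and we take $3\delta$ smaller than it. Direct computation gives

$$m(\mathbf x)=\frac1{\sqrt{2\pi(V+v)}},\qquad J=\frac1{2\pi\sqrt{(V+v)(V'+v)-U^2}}.$$

These formulas imply (18), (19) and (22). They also imply (23), because

$$VV'-U^2=\sum_{j<l}A_j^2A_l^2(x_jx'_l-x_lx'_j)^2\ge cKd.$$

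The tilted law is Gaussian with variance $vV/(V+v)=v(1+o(1))$. The law of large numbers for $Y_i^2/v$ therefore gives $EZ\to1$.

The bounds for spread pairs and for $d\ge\gamma K$ need only $K/N\to\infty$. For the other pairs, fix a large constant $C_3$. If $K\le C_3N\ln N$, their bounds are unchanged.

If $K>C_3N\ln N$, then $(C_1K)^{N/2}\le D^{K/2}$. For small fixed $\gamma$, each $\mathbf x$ has at most $D^{K/4}$ partners with $1\le d<\gamma K$, and by (23) these contribute at most $CD^{-K/4}$. Each $\mathbf x$ has at most $D$ partners with $d=0$, and by (19) these contribute at most $Ce^{-\delta N}$.

In both cases $EZ^2\le1+o(1)$, so $A_k^2\eta_k\le\theta r_N$ w.h.p. ∎
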